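\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\title{Random walks with obstacles as time changes of one Brownian motion --
a short proof of their scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Forien, a random walk which is slowed down on $K$ edges around
the origin converges, after diffusive rescaling, to partially reflected
Brownian motion. We give a short proof, valid for every $K$ and every
permeability in $[0,\infty]$. Following Stone, we write all the walks and their
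limit as time changes of a single Brownian motion. The clocks converge because
they are Riemann sums of its local time, and an identity between paths turns
this into almost sure convergence, uniformly on compact time intervals. We need
no tightness argument, no random walk estimate and no uniqueness theorem for the
limit.

\medskip\noindent
\textbf{Keywords:} slow bonds; snapping out Brownian motion; time change;
barriers to gene flow.\\
\textbf{MSC:} 60F17, 60J55, 60J65.
\end{abstract}

\section*{Introduction}

Where a river or a ridge cuts through a habitat, few individuals cross it, and
the genetic similarity of two individuals depends on whether it lies between
them. To estimate the strength of such a barrier from genetic data
\cite{Ringbauer}, one has to know how ancestral lineages move near it over many
generations.

\paragraph*{Lineages in a stepping stone model}
In Nagylaki's model \cite{Nagylaki}, colonies sit on a line and exchange
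migrants with their neighbours. Across one edge, the migration rate is
multiplied by a small factor $c$. Followed backwards in time, a lineage is a
random walk with a slow edge. Forien \cite{Forien} allowed $K$ consecutive slow
edges and rescaled time by $n$ and space by $\sqrt n$. He showed that if
$\sqrt n\,c/K\to\gamma$, the walk converges to \emph{partially reflected
Brownian motion} with permeability $\gamma$. This process is also known as
snapping out Brownian motion \cite{Lejay} and as Brownian motion with a hard
membrane \cite{MP}. The purpose of this note is to simplify the proof of
Forien's theorem.

\paragraph*{Earlier proofs}
The proof in \cite{Forien} is written out for $K=2$ and $0<\gamma<\infty$. It
establishes tightness, bounds the time spent in the barrier, and identifies the
modulus, local time and crossing times of each limit point. It ends with a
description of the limit that rests on the Ray--Knight theorem and on Knight's
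theorem for orthogonal martingales. For $K=1$, Erhard, Franco and da Silva
\cite{EFS} prove tightness and the convergence of marginals, using estimates on
random walk local times, and they also obtain rates. Related limit theorems
have been derived from a classification of generators, for walks modified at
two boundary sites \cite{EFM}, and from occupation time estimates and a
martingale problem, in higher dimensions \cite{EFPS}.

\paragraph*{One Brownian motion for all the walks}
Give each edge a length inversely proportional to its jump rate. The barrier
then becomes an interval of length close to $1/\gamma$, and the walk becomes a
Brownian motion $B$ run on a clock made of its local times at the sites. This
clock is a Riemann sum for the time that $B$ spends outside the interval.
Deleting the time spent inside, and collapsing the interval to a point, yields
partially reflected Brownian motion. A single application of the It\^o--Tanaka
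formula identifies both the walks and the limit.

The ingredients have well-known sources. The embedding, and the idea of
comparing clocks, are due to Stone \cite{Stone}. Kawazu and Kesten \cite{KK}
applied them to random conductances with a discontinuous limiting scale
function; see also \cite[Section~4]{FJL}. These works are the closest to ours
in method. Cutting an interval out of a Brownian path is one of the
constructions of the limit in \cite{Forien}, where it is not applied to the
walks, and \cite{Li} places the limit among diffusions with discontinuous
scale. Our identity \eqref{eq:factor} is the device familiar from the
Dambis--Dubins--Schwarz theorem \cite[Section~V.1]{RY}.

One cannot simply quote path convergence from the invariance principles of
\cite{Stone,ALW}. They concern the walk on the stretched line, which does not
converge in the Skorokhod topology when $K\ge2$ and $0<\gamma<\infty$. Indeed,
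it crosses the barrier in steps of length about $1/(K\gamma)$, whereas the limit
crosses in one jump of length $1/\gamma$. We collapse the interval \emph{before}
passing to the limit, after which the sites inside the barrier need no separate
treatment. Beyond standard martingale theory and the strong Markov property,
the proof uses only the facts on Brownian local time listed in
Subsection~\ref{sec:timechange}.

Section~\ref{sec:results} contains the definitions and statements. The time
change lemma and the construction of the limit are proved in
Section~\ref{sec:construction}, and the convergence in
Section~\ref{sec:convergence}.

\section{Main results}\label{sec:results}

\subsection{Definition and construction of the limit}\label{sec:limit}

\paragraph*{Definition}
Write $\ddot\R=(-\infty,0^-]\sqcup[0^+,\infty)$ for the line with a doubled
origin. Its \emph{projection} on $\R$ sends $0^\pm$ to $0$. For
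$\gamma\in[0,\infty]$, let $\mathcal D^\gamma$ consist of the bounded functions
$f$ on $\ddot\R$ which are $C^2$ on each half line, with $f''$ bounded, and
satisfy
\begin{equation}\label{eq:transmission}
f'(0^-)=f'(0^+)=\gamma\,\bigl(f(0^+)-f(0^-)\bigr).
\end{equation}
When $\gamma=\infty$, this means that $f$ and $f'$ agree at $0^-$ and $0^+$, and
we identify the two points.

\begin{definition}\label{def:prbm}
A c\`adl\`ag Markov process $\ddot X$ in $\ddot\R$ is a \emph{partially
reflected Brownian motion} with permeability $\gamma$ and variance $\sigma^2$
if, for all $f\in\mathcal D^\gamma$,
\begin{equation}\label{eq:mp}
f(\ddot X(t))-\frac{\sigma^2}{2}\int_0^t f''(\ddot X(s))\,ds
\quad\text{is a martingale.}
\end{equation}
\end{definition}

This is the martingale problem of \cite{Forien}. We do not need $f$ to vanish at
infinity, as is asked there. The bound on $f''$ ensures integrability; without
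it, a cutoff shows that \eqref{eq:mp} is a local martingale. Uniqueness of the
solution is shown in \cite{Forien}, but plays no part below.

\paragraph*{Construction}
Take $\sigma^2=1$ and a starting point $x^0>0$. The other cases follow by a
linear change of time and the symmetry $x\mapsto-x$. Put
\[
\ell=1/\gamma\in[0,\infty],\qquad S=\R\setminus(-\ell,0),\qquad
r(y)=y^+-(-\ell-y)^+ .
\]
The function $r$ is continuous and collapses the gap $(-\ell,0)$ to the point
$0$. Let $\ddot r:S\to\ddot\R$ be its restriction to $S$, with
$\ddot r(0)=0^+$ and $\ddot r(-\ell)=0^-$. This map is a homeomorphism onto
$\ddot\R$, or onto $[0^+,\infty)$ if $\gamma=0$. Given a standard Brownian motion
$B$ started from $x^0$, set
\begin{equation}\label{eq:limit}
A(u)=\int_0^u \mathbf 1_S(B_v)\,dv,\qquad
\tau(t)=\inf\{u: A(u)>t\},\qquad X(t)=r(B_{\tau(t)}).
\end{equation}

\begin{proposition}\label{prop:limit}
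For every $\gamma\in[0,\infty]$, the process $\ddot X(t)=\ddot r(B_{\tau(t)})$ is
a partially reflected Brownian motion with permeability $\gamma$, started from
$x^0$. Almost surely, its projection $X$ is continuous and
\begin{equation}\label{eq:factor}
r(B_u)=X(A(u))\qquad\text{for all }u\ge0 .
\end{equation}
\end{proposition}

\subsection{Scaling limit of the walks}

Fix an integer $K\ge1$, a rate $m>0$ and positive numbers $c_n$. Let
$k=\lceil K/2\rceil$, and let $E=\Z$ for even $K$ and $E=\Z\setminus\{0\}$ for
odd $K$. Join consecutive elements of $E$ by an edge. Exactly $K$ edges lie in
$[-k,k]$, and they form the barrier.

\begin{definition}
The \emph{random walk with an obstacle} $\xi_n$ is the continuous time Markov
chain on $E$, started from $x_n^0\in E$, which jumps along an edge $\{i,j\}$ at
rate $q_n(i,j)=c_nm/2$ if the edge belongs to the barrier, and at rate
$q_n(i,j)=m/2$ otherwise. We write $X_n(t)=\xi_n(nt)/\sqrt n$.
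\end{definition}

The following is the main theorem of \cite{Forien}, stated with an almost sure
coupling.

\begin{theorem}\label{thm:main}
Assume that $x_n^0/\sqrt n\to x^0\neq0$ and
$\sqrt n\,c_n/K\to\gamma\in[0,\infty]$. There is a continuous process $X$, the
projection of a partially reflected Brownian motion with permeability $\gamma$
and variance $m$ started from $x^0$, and there are copies of the $X_n$ on the
same probability space, such that almost surely
\[
\sup_{t\le T}|X_n(t)-X(t)|\longrightarrow0\qquad\text{for all }T>0.
\]
In particular, $X_n$ converges in distribution to $X$ in the Skorokhod space
$D(\R_+,\R)$.
\end{theorem}

\section{Constructions by time change}\label{sec:construction}

\subsection{Brownian motion on a local time clock}\label{sec:timechange}

Let $B$ be a standard Brownian motion with any starting point. By Trotter's
theorem, it has local times $L_u^y$ which are jointly continuous in $(u,y)$ and
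nondecreasing in $u$, with $L^y_0=0$. They have the following properties
\cite[Sections~VI.1 and VI.2]{RY}.
\begin{itemize}
\item[(L1)] Almost surely, $\int_0^u g(B_v)\,dv=\int g(y)L_u^y\,dy$ for all $u$
and all Borel $g\ge0$, and each measure $d_uL_u^y$ is carried by
$\{u:B_u=y\}$. In particular, $y\mapsto L_u^y$ has compact support.
\item[(L2)] For each $y$, $L^y_\infty=\infty$ almost surely. Almost surely,
$L_u^{B_0}>0$ for all $u>0$.
\item[(L3)] (It\^o--Tanaka.) If $F$ is continuous and its distributional
derivative $F''$ is a signed Radon measure, then
$F(B_u)-\frac12\int L_u^y\,F''(dy)$ is a continuous local martingale.
\end{itemize}
For a nonzero, locally finite measure $\mu$ on $\R$, define
\[
A_\mu(u)=\int L_u^y\,\mu(dy),\qquad \tau_\mu(t)=\inf\{u:A_\mu(u)>t\},\qquad
Y(t)=B_{\tau_\mu(t)} .
\]
The clock $A_\mu$ is continuous and nondecreasing, and it tends to infinity by
(L2) and Fubini's theorem. So the $\tau_\mu(t)$ are finite stopping times of the
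usual filtration of $B$, they are c\`adl\`ag in $t$, and
\begin{equation}\label{eq:inverse}
A_\mu(\tau_\mu(t))=t .
\end{equation}

\begin{lemma}\label{lem:timechange}
The process $Y$ is a c\`adl\`ag, time-homogeneous Markov process in $\supp\mu$,
and $Y(0)=B_0$ if $B_0\in\supp\mu$. If $F$ is bounded and continuous, $g$ is
bounded and Borel, and $F''=2g\mu$, then $F(Y(t))-\int_0^tg(Y(s))\,ds$ is a
martingale.
\end{lemma}

\begin{proof}
By (L1), $A_\mu$ is constant near any time at which $B\notin\supp\mu$. Since it
increases immediately after $\tau_\mu(t)$, we have $Y(t)\in\supp\mu$. If
$B_0\in\supp\mu$, then (L2) and the continuity of $L$ give $A_\mu(u)>0$ for all
$u>0$, so $\tau_\mu(0)=0$. The clock of the shifted path
$B_{\tau_\mu(t)+\cdot}$ is $A_\mu(\tau_\mu(t)+\cdot)-t$. Thus $Y(t+\cdot)$ is
obtained from that path just as $Y$ is obtained from $B$, and the strong Markov
property of $B$ makes $Y$ a Markov process.

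By (L1) and the change of variable $v=\tau_\mu(s)$,
\[
\frac12\int L_u^y\,F''(dy)=\int_0^u g(B_v)\,dA_\mu(v)
=\int_0^{A_\mu(u)}g(Y(s))\,ds .
\]
By (L3), $M_u=F(B_u)-\int_0^{A_\mu(u)}g(Y(s))\,ds$ is therefore a continuous
local martingale. Up to time $\tau_\mu(t)$ it is bounded by
$\|F\|_\infty+t\|g\|_\infty$. By optional stopping, $M_{\tau_\mu(t)}$ is a
martingale, and by \eqref{eq:inverse} it is the process in the statement.
\end{proof}

\subsection{Partially reflected Brownian motion}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $\mu$ be Lebesgue measure on $S$, so that $A=A_\mu$ by (L1). By
Lemma~\ref{lem:timechange}, $\ddot X$ is a c\`adl\`ag Markov process started from
$x^0$. Given $f\in\mathcal D^\gamma$, put
\[
F=f\circ\ddot r\ \text{ on }S,\qquad
F(y)=f(0^+)+f'(0^+)\,y\ \text{ on }(-\ell,0).
\]
Condition \eqref{eq:transmission} says that values and slopes match at the ends
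of the gap. (For $\gamma=0$, $F$ is constant on $(-\infty,0]$, and for
$\gamma=\infty$, $F=f$.) Hence $F$ is bounded and $C^1$, with
$F''=(f''\circ\ddot r)\,\mu$, and Lemma~\ref{lem:timechange} gives \eqref{eq:mp}.

Now fix $u\geq0$ and let $w=\tau(A(u))$, so that $w\ge u$ and $A(w)=A(u)$. If
$w>u$, then $B$ spends no time in $S$ during $[u,w]$. As $r=0$ off $S$, the
continuous function $r(B)$ vanishes almost everywhere on $[u,w]$, hence
everywhere on it. Thus $r(B_u)=r(B_w)$ in all cases, which is \eqref{eq:factor}.
Finally, $X$ is c\`adl\`ag, and for $t>0$ we have $A(\tau(t-))=t$. So
\eqref{eq:factor} gives $X(t-)=r(B_{\tau(t-)})=X(t)$.
\end{proof}

\section{Convergence of the walks with a barrier}\label{sec:convergence}

As in Subsection~\ref{sec:limit}, we may assume that $m=1$ and $x^0>0$. We keep
the notation \eqref{eq:limit}, with $B_0=x^0$. Define an increasing map
$y_n:E\to\R$ by
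\begin{equation}\label{eq:grid}
y_n(x_n^0)=x^0,\qquad
|y_n(j)-y_n(i)|=\frac1{2\sqrt n\,q_n(i,j)}\quad\text{for each edge }\{i,j\}.
\end{equation}
Ordinary edges get length $1/\sqrt n$, and barrier edges get length
$1/(\sqrt n\,c_n)$. Let
\[
\mu_n=\frac1{\sqrt n}\sum_{i\in E}\delta_{y_n(i)},\qquad
A_n=A_{\mu_n},\qquad \tau_n=\tau_{\mu_n},
\]
where all the clocks are built from the same $B$.

\begin{lemma}\label{lem:walk}
The process $\bigl(y_n^{-1}(B_{\tau_n(t)}),\,t\ge0\bigr)$ has the law of
$(\xi_n(nt),\,t\ge0)$.
\end{lemma}

\begin{lemma}\label{lem:riemann}
Almost surely, $A_n\to A$ uniformly on compact intervals. Moreover, for every
$R\geq x^0$,
\[
\varepsilon_n(R):=\max\Bigl\{\Bigl|\frac{i}{\sqrt n}-r(y_n(i))\Bigr| :
i\in E,\ |y_n(i)|\le R\Bigr\}\longrightarrow0 .
\]
\end{lemma}

We deduce the theorem first, and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
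By Lemma~\ref{lem:walk}, we may take $X_n(t)=y_n^{-1}(B_{\tau_n(t)})/\sqrt n$.
By Proposition~\ref{prop:limit}, $X$ is a process of the required kind. Fix
$T>0$, and a path of $B$ for which the almost sure statements above hold. Choose
$U$ with $A(U)>T$, and let $R=\max_{u\le U}|B_u|$. For large $n$ we have
$A_n(U)>T$, hence $\tau_n(t)\le U$ for all $t\le T$. For these $n$ and $t$, put
$\lambda_n(t)=A(\tau_n(t))$. Then \eqref{eq:factor} and \eqref{eq:inverse} give
\begin{align*}
|X_n(t)-X(\lambda_n(t))|&=|X_n(t)-r(B_{\tau_n(t)})|\le\varepsilon_n(R),\\
|\lambda_n(t)-t|&=|A(\tau_n(t))-A_n(\tau_n(t))|\le\max_{u\le U}|A(u)-A_n(u)|.
\end{align*}
Both bounds tend to zero by Lemma~\ref{lem:riemann}. Since $X$ is uniformly
continuous on $[0,A(U)]$, which contains $t$ and $\lambda_n(t)$, we conclude that
$X_n\to X$ uniformly on $[0,T]$.
\end{proof}

\subsection{The embedded walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
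The generator of $\xi_n(n\,\cdot)$ is the bounded operator
$Gf(i)=n\sum_{j\sim i}q_n(i,j)(f(j)-f(i))$ on $\ell^\infty(E)$, where $j\sim i$
ranges over the two neighbours of $i$. For $f\in\ell^\infty(E)$, let $F$ be the
piecewise linear function with $F(y_n(i))=f(i)$. By \eqref{eq:grid}, its slope
jumps at $y_n(i)$ by
\[
\sum_{j\sim i}\frac{f(j)-f(i)}{|y_n(j)-y_n(i)|}=\frac2{\sqrt n}\,Gf(i).
\]
That is, $F''=2(Gf\circ y_n^{-1})\,\mu_n$. By Lemma~\ref{lem:timechange},
$y_n^{-1}(B_{\tau_n(\cdot)})$ is a Markov process started from $x_n^0$. Taking
expectations in that lemma, with $B$ started from each point of $y_n(E)$, shows
that its semigroup satisfies $P_tf=f+\int_0^tP_sGf\,ds$. As $G$ is bounded,
iterating this identity gives $P_t=e^{tG}$.
\end{proof}

\subsection{Convergence of the clocks and of the grid}

\begin{proof}[Proof of Lemma~\ref{lem:riemann}]
Take $n$ large enough that $x_n^0\ge k$. The ends of the barrier are placed at
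\[
b_n=y_n(k)=x^0-\frac{x_n^0-k}{\sqrt n}\longrightarrow0,\qquad
a_n=y_n(-k)=b_n-\frac K{\sqrt n\,c_n}\longrightarrow-\ell .
\]
Only $K-1$ atoms of $\mu_n$ lie strictly between them. So, for every continuous
$\varphi$ with compact support,
\[
\int\varphi\,d\mu_n
=\frac1{\sqrt n}\sum_{j\ge0}\varphi\Bigl(b_n+\frac j{\sqrt n}\Bigr)
+\frac1{\sqrt n}\sum_{j\ge0}\varphi\Bigl(a_n-\frac j{\sqrt n}\Bigr)
+O\Bigl(\frac K{\sqrt n}\Bigr)
\longrightarrow\int_S\varphi(y)\,dy .
\]
(If $\ell=\infty$, the second Riemann sum is eventually zero.) Taking
$\varphi(y)=L_u^y$ shows that, almost surely, $A_n(u)\to A(u)$ for all $u$. The
convergence is uniform on compact intervals, because the $A_n$ are nondecreasing
and $A$ is continuous.

The functions $r_n(y)=(y-b_n)^+-(a_n-y)^+$ converge to $r$ uniformly on
$[-R,R]$. Also $\sqrt n\,r_n(y_n(i))=\operatorname{sign}(i)\,(|i|-k)^+$, which is
within $k$ of $i$. Therefore
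$\varepsilon_n(R)\le k/\sqrt n+\max_{[-R,R]}|r_n-r|\to0$.
\end{proof}

\begin{remark}
The barrier entered the proof only through its total length $b_n-a_n$ and the
fact that $K/\sqrt n\to0$. The same proof thus covers $K_n=o(\sqrt n)$ edges with
unequal factors $c_{n,1},\dots,c_{n,K_n}>0$, provided that
$n^{-1/2}\sum_j c_{n,j}^{-1}\to1/\gamma$.
\end{remark}

\end{document}
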